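\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\title{A Tight Bound for Ring Loading with Edge Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we determine the optimal additive constant for the ring loading problem with edge costs. Let $D$ be the largest demand. We show that every split routing on a ring can be turned, in polynomial time, into an unsplittable routing of no greater cost, such that the load of every edge grows by at most $2D$. We also show that no constant smaller than $2$ is possible, even if all edges have the same cost.

If all demands are equal, then the optimal constant is $3/2$. Our lower bound uses only the two demands $D$ and $D-1$, and follows from counting residues modulo $D-1$. The same instance shows that a cost-preserving single-source unsplittable flow in a planar acyclic graph may have to differ from a given fractional flow by almost $5D/4$ on some arc.
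\end{abstract}

\section{Introduction}

In the \emph{ring loading problem} we are given an undirected cycle and demands between pairs of its vertices. We have to send each demand along one of the two paths that connect its ends, while keeping the loads of the edges small. The problem comes from the design of optical ring networks, see Schrijver, Seymour and Winkler~\cite{SSW98} for background. If a demand may be split between its two paths, then the problem is a linear program. The main question is therefore how much load we must add in order to make a split routing \emph{unsplittable}.

Let $D$ be the largest demand. Schrijver et al.~\cite{SSW98} showed that it is enough to add $\frac32 D$ to the load of every edge. Skutella~\cite{S16} improved this to $\frac{19}{14}D$, D\"aubel~\cite{D22} to $\frac{13}{10}D$, and Unda~\cite{U26} to $\frac54 D$. In the other direction, Skutella~\cite{S16} gave an instance that requires $\frac{11}{10}D$, and Georgiev et al.~\cite{GGTW25} gave one that requires more than $1.119D$. Unda~\cite{U26} mentions computational examples that reach $\frac98 D$.

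We study the version in which the edges also have costs, and the unsplittable routing must not be more expensive than the split routing. This requirement is best known from \emph{single-source} unsplittable flows. Dinitz, Garg and Goemans~\cite{DGG99} showed that a single-source flow in any directed graph can be made unsplittable by adding at most $D$ to every arc, and Goemans conjectured that the cost can be preserved as well. Morell and Skutella~\cite{MS22} conjectured that in an acyclic graph we can also keep every arc from losing more than $D$. Goemans' conjecture was refuted by a planar example of Rybin, see~\cite{RHQ26}. B\'erczi et al.~\cite{BLRT26} refuted the two-sided conjecture even without costs, by examples in which the error approaches $\frac98 D$. For planar acyclic graphs, Traub, Vargas Koch and Zenklusen~\cite{TVZ24} obtained a two-sided error of $D$ without costs, and of $2D$ with costs.

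Swamy, Traub, Vargas Koch and Zenklusen~\cite{STVZ25} considered the ring loading problem with costs, which they call \emph{weighted ring loading}. They gave a general reduction that adds a cost guarantee to a rounding algorithm and doubles its error, and applied it to the algorithm of \cite{D22} to get a bound of $\frac{13}{5}D$. With the bound of \cite{U26} the same reduction gives $\frac52 D$. We do not know of a published lower bound for this problem, other than those that hold without costs.

In this paper we close this gap, and show that the optimal constant for ring loading with costs is exactly $2$. Our main contribution is the lower bound. For every integer $D \geq 3$ we give a split routing with demands $D$ and $D-1$, such that every unsplittable routing of no greater cost adds at least $2D-3$ to the load of some edge. All edges have cost $1$, so the only requirement on the cost is that the total load does not grow.

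The matching upper bound combines two known tools. The first is rounding one binary digit at a time, which goes back to Lov\'asz, Spencer and Vesztergombi~\cite{LSV86} and was used for related problems in \cite{BRS22} and \cite{TVZ24}. Swamy et al.~\cite{STVZ25} remark that this method gives another proof of their bound. We observe that the method has to round only demands that are split evenly. For such demands we can use a second tool, a lemma of Schrijver et al.~\cite{SSW98}, whose error is smaller than any bound that is possible for general split routings.

In addition, we show that for equal demands the optimal constant is $\frac32$, so two different demands are necessary for our lower bound. We also apply our instance to the results of \cite{TVZ24}. It shows that the constant $2$ in their selection theorem with costs is optimal, and that the constant $2$ in their two-sided theorem for planar graphs cannot be replaced by a constant smaller than $\frac54$. We do not determine the optimal constant for planar single-source flows, or for ring loading without costs.

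The rest of the paper is organized as follows. Section~\ref{sec:pre} fixes the notation and presents the two results of \cite{SSW98} that we need. In Section~\ref{sec:alt} we define our instance, and in Section~\ref{sec:low} we derive the lower bound from it. Section~\ref{sec:pla} deals with planar single-source flows, and Section~\ref{sec:eq} with equal demands. In Section~\ref{sec:alg} we give the rounding algorithm and conclude our main theorem.

\section{Preliminaries} \label{sec:pre}

A \emph{ring} is an undirected cycle with edge set $E$, in which every edge $e$ has a \emph{cost} $c(e) \geq 0$. There are $k$ \emph{commodities}. Commodity $i$ has two distinct \emph{ends} $s_i$ and $t_i$ on the ring, and a \emph{demand} $d_i > 0$. Different commodities may have the same ends. We let $D = \max_i d_i$. The two paths from $s_i$ to $t_i$ are the \emph{clockwise path} and the \emph{counterclockwise path} of $i$.

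A \emph{routing} is a vector $x \in [0,1]^k$. It sends $d_i x_i$ units along the clockwise path of $i$, and $d_i(1-x_i)$ units along the counterclockwise path. Commodity $i$ is \emph{split} if $0 < x_i < 1$, and $x$ is \emph{unsplittable} if no commodity is split. The \emph{load} $\ell_x(e)$ is the total amount that $x$ sends through the edge $e$. The \emph{cost} of $x$ is $c(x) = \sum_{e \in E} c(e)\ell_x(e)$. The loads and the cost are affine functions of $x$.

An unsplittable routing $z$ is a \emph{$\beta$-rounding} of $x$ if it satisfies the following constraints:
\begin{align}
    c(z) &\leq c(x) \label{con:cost}\\
    \ell_z(e) &\leq \ell_x(e) + \beta \quad \forall e \in E \label{con:load}
\end{align}
We call \eqref{con:cost} the \emph{cost constraint}. Our goal is to find the smallest constant $\alpha$ such that every routing, in every instance, has an $\alpha D$-rounding. When we discuss running times we assume that the input is rational, and we scale the demands so that they are integers.

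\subsection{Crossing commodities} \label{sec:cross}

Two commodities \emph{cross} if their four ends are distinct and alternate around the ring. Schrijver et al.~\cite{SSW98} showed that it suffices to round commodities that cross each other. We recall their argument.

Let $i$ and $j$ be split commodities that do not cross. Then both ends of $j$ lie on one of the paths of $i$, so there are a path $P_i$ of $i$ and a path $P_j$ of $j$ without a common edge. We move an amount $\delta$ of commodity $i$ to $P_i$, and the same amount of commodity $j$ to $P_j$, where $\delta$ is as large as possible. The load of an edge of $P_i \cup P_j$ does not change, and the load of any other edge decreases by $2\delta$. Since the costs are nonnegative, the cost does not increase. At least one of $i$ and $j$ is no longer split, so after at most $k$ such steps we get the following lemma.

\begin{lemma} \cite{SSW98} \label{lem:uncross}
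    Given a routing, we can find in polynomial time a routing in which every two split commodities cross, without increasing the cost or the load of any edge.
\end{lemma}

We keep the paths of the commodities that are not split, and remove these commodities from the instance. Let $k$ now denote the number of the remaining commodities, and assume that $k \geq 1$. Their ends are $2k$ distinct vertices, which we denote by $v_1, \dots, v_{2k}$ in clockwise order. Since every two commodities cross, we can number and orient them so that $s_i = v_i$ and $t_i = v_{i+k}$. All the edges between $v_j$ and $v_{j+1}$ belong to the same paths, so we replace them by a single edge $e_j$ whose cost is the sum of their costs. Indices of vertices and edges are taken modulo $2k$, and for $k=1$ the ring consists of two parallel edges. We call an instance of this form a \emph{crossing instance}. A $\beta$-rounding in the crossing instance gives a $\beta$-rounding of the routing that we started with.

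Let $x$ and $z$ be two routings in a crossing instance. We define the \emph{prefix sums} of $z$ with respect to $x$ by
\[
    S_j = \sum_{i=1}^{j} d_i (z_i - x_i), \qquad 0 \leq j \leq k .
\]
In particular $S_0 = 0$. For $0 \leq j \leq k$, the edge $e_j$ is on the clockwise path of $i$ if $i \leq j$, and on the counterclockwise path otherwise. For $e_{j+k}$ it is the other way around. Therefore, for $0 \leq j \leq k$,
\begin{equation} \label{eq:load}
    \ell_z(e_j) - \ell_x(e_j) = 2S_j - S_k
    \qquad \text{and} \qquad
    \ell_z(e_{j+k}) - \ell_x(e_{j+k}) = S_k - 2S_j .
\end{equation}

\subsection{Balanced signs} \label{sec:signs}

The next lemma, and the fixed-point idea in its proof, are also due to Schrijver et al.~\cite{SSW98}. We include a proof because we need to compute the signs efficiently.

\begin{lemma} \cite{SSW98} \label{lem:signs}
    Let $D$ be a positive integer, and let $a_1, \dots, a_k$ be integers in $[0, D]$. We can find, in time polynomial in $k$ and $\log D$, signs $\sigma_1, \dots, \sigma_k \in \{-1, 1\}$ such that
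    \[
        \Bigl| \sum_{i \leq j} \sigma_i a_i - \sum_{i > j} \sigma_i a_i \Bigr| \leq 2D \qquad \text{for } 0 \leq j \leq k .
    \]
\end{lemma}
\begin{proof}
We look for a number $w_0$ and for signs such that the sequence $w_j = w_{j-1} + \sigma_j a_j$ satisfies $|w_j| \leq D$ for every $j$, and $w_k = -w_0$. This suffices, since then the difference in the statement is $(w_j - w_0) - (w_k - w_j) = 2w_j$.

For $t \in [0, D]$ we define the \emph{greedy sequence} from $t$. It starts with $w_0 = t$, and it takes $\sigma_j = -1$ if $w_{j-1} \geq 0$ and $\sigma_j = 1$ otherwise. Let $y_j(t) = |w_j|$. Then $y_0(t) = t$ and $y_j(t) = |y_{j-1}(t) - a_j|$, so $y_j$ is a continuous function from $[0,D]$ to $[0,D]$. Let $g(t) = y_k(t) - t$. If $g(0) = 0$ then we use the greedy sequence from $0$. Otherwise $g(0) > 0 \geq g(D)$, and by a binary search we find an integer $m$ with $g(m) > 0 \geq g(m+1)$.

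If $C$ is an integer, then $t + C$ is nonzero and has the same sign for all $t \in (m, m+1)$. It follows by induction on $j$ that all the greedy sequences from points of $(m, m+1)$ use the same signs, and that they have the form $w_j = t + C_j$, where the integer $C_j$ does not depend on $t$. We compute these signs from $t = m + \frac12$. By continuity, $y_j(t) = |t + C_j|$ on the closed interval $[m, m+1]$. The function $g$ is not constant on this interval, so $t + C_k$ is negative in its interior, and $g(t) = -2t - C_k$. Let $t^* \in [m, m+1]$ be the root of $g$. The sequence $w_j = t^* + C_j$ satisfies $|w_j| = y_j(t^*) \leq D$ and $w_k = -t^* = -w_0$, as required.
\end{proof}

\section{The alternating instance} \label{sec:alt}

Let $D \geq 3$ be an integer, let $N = (D-1)^2$, and let $k = 2N$. The \emph{alternating instance} is a crossing instance with $k$ commodities, together with a routing $x$, where
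\[
    d_i = D, \quad x_i = \frac{1}{D} \quad \text{for odd } i,
    \qquad\qquad
    d_i = D-1, \quad x_i = \frac{D-2}{D-1} \quad \text{for even } i .
\]
We specify the costs in the next section. For $1 \leq m \leq N$, the commodities $2m-1$ and $2m$ form \emph{block} $m$. The first of them is the \emph{large} commodity of the block, and the second is the \emph{small} one. The routing $x$ sends $1$ unit of the large commodity clockwise, and $D-2$ units of the small one. So in every block it sends clockwise a total of $D-1$ units, which is exactly the demand of a small commodity.

We say that $z \in \{0,1\}^k$ is \emph{rich} if it sends clockwise at least as much of the large commodities as $x$ does, that is, if
\begin{equation} \label{eq:rich}
    \sum_{i \text{ odd}} d_i (z_i - x_i) \geq 0 .
\end{equation}
The next lemma shows that the prefix sums of a rich vector cannot stay in a short interval. The reason is that, modulo $D-1$, the prefix sum at the end of a block counts the large commodities that were sent clockwise, and the small commodities have no effect on it.

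\begin{lemma} \label{lem:range}
    If $z$ is rich, then there are an odd index $a$ and an even index $b$ in $\{0, \dots, k\}$ such that $S_a - S_b \geq 2D - 3$.
\end{lemma}
\begin{proof}
For $0 \leq m \leq N$, let $A_m$ be the number of large commodities in the first $m$ blocks that $z$ sends clockwise, and let $B_m$ be the corresponding number of small commodities. Then
\[
    S_{2m} = D A_m + (D-1) B_m - (D-1) m .
\]
So $S_{2m}$ is an integer, and $S_{2m} \equiv A_m \pmod{D-1}$.

Since $z$ is rich, $D A_N \geq N = D(D-2) + 1$, and therefore $A_N \geq D-1$. Let $m_1 < m_2 < \dots < m_{D-1}$ be the first $D-1$ blocks whose large commodity is sent clockwise. Let $T_r = S_{2m_r - 2}$ be the prefix sum just before block $m_r$. Since $A_{m_r - 1} = r-1$, we have $T_r \equiv r - 1 \pmod{D-1}$. It follows that $T_1, \dots, T_{D-1}$ are $D-1$ distinct integers. If $T_p$ is the largest of them and $T_q$ is the smallest, then $T_p - T_q \geq D-2$.

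Let $a = 2m_p - 1$ and $b = 2m_q - 2$. Commodity $a$ is large and $z_a = 1$, so $S_a = T_p + D - 1$. Since $S_b = T_q$, we get that $S_a - S_b \geq (D-2) + (D-1) = 2D-3$.
\end{proof}

\section{The lower bound} \label{sec:low}

To apply Lemma~\ref{lem:range} we need costs for which the cost constraint forces $z$ to be rich. For every odd $i \leq k$ we give cost $2$ to the edges $e_{i-1}$ and $e_{i+k}$, which are the first and the last edges of the counterclockwise path of $i$. These are $k$ distinct edges. We give cost $1$ to the other $k$ edges.

Let $z$ be an unsplittable routing. By \eqref{eq:load} the changes in the loads of opposite edges cancel each other, so subtracting $1$ from the cost of every edge does not change $c(z) - c(x)$. Using \eqref{eq:load} again we get
\[
    c(z) - c(x)
    = \sum_{i \text{ odd}} \bigl[ (2S_{i-1} - S_k) + (S_k - 2S_i) \bigr]
    = -2 \sum_{i \text{ odd}} d_i (z_i - x_i) .
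\]
Thus $z$ satisfies the cost constraint if and only if it is rich.

Assume that $z$ is rich, and let $a$ and $b$ be the indices given by Lemma~\ref{lem:range}. Let $e = e_a$ and $e' = e_{b+k}$. These are two distinct edges, since $a$ is odd and $b + k$ is even. By \eqref{eq:load},
\begin{equation} \label{eq:two}
    \bigl[ \ell_z(e) - \ell_x(e) \bigr] + \bigl[ \ell_z(e') - \ell_x(e') \bigr] = 2(S_a - S_b) \geq 2(2D-3) .
\end{equation}
So the load of one of these edges grows by at least $2D-3$. Last, we subdivide every edge of cost $2$ into two edges of cost $1$. Both of them have the load of the original edge, and the cost of a routing does not change. This proves the following theorem.

\begin{theorem} \label{thm:low}
    For every integer $D \geq 3$ there is a ring with unit costs, with $2(D-1)^2$ commodities of demands $D$ and $D-1$, and with a routing $x$, such that $x$ has no $\beta$-rounding for any $\beta < 2D-3$.
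\end{theorem}

The ring loading problem is often stated with a single capacity for all edges, where the goal is to minimize the maximum load. The lower bound holds in this form as well. The loads of $x$ in Theorem~\ref{thm:low} are integers, let $L$ be the largest of them. For every edge $f$ we add $L - \ell_x(f)$ \emph{short} commodities of demand $1$ between the two ends of $f$, and we let $x$ send them through $f$. Now every edge has load $L$.

No routing has a smaller maximum load. To see this, take the cut that consists of $e_0$ and $e_k$, where for a subdivided edge we take one of its halves. The routing $x$ sends through this cut only commodities whose ends are separated by it, and every unit of flow crosses it once. So the total demand across the cut is $2L$.

Let $z$ be an unsplittable routing with $c(z) \leq c(x)$. Every short commodity costs in $z$ at least as much as in $x$. So the restriction of $z$ to the original commodities satisfies the cost constraint, and it satisfies \eqref{eq:two} for two distinct edges $e$ and $e'$. Moving a short commodity from its edge $f$ to the rest of the ring does not decrease the sum of the loads of $e$ and $e'$, because $f$ is at most one of them. Therefore the maximum load of $z$ is at least $L + 2D - 3$.

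\section{Single-source flows in planar graphs} \label{sec:pla}

Consider a directed acyclic graph with nonnegative arc costs, a source $s$, and sinks with demands at most $D$. Let $f$ be a flow from $s$ that meets the demands. A flow is \emph{unsplittable} if it sends every demand along a single path. Traub et al.~\cite{TVZ24} showed that if the graph is planar, then there is an unsplittable flow of no greater cost than $f$, which differs from $f$ by at most $2D$ on every arc. In this section we use Lemma~\ref{lem:range} to show limits on improving this result.

The proof of \cite{TVZ24} reduces the problem to a \emph{selection problem}. The elements $1, \dots, n$ are partitioned into classes, such that no two elements of one class alternate with two elements of another. Every class has a weight, which is at most $D$. Every element has a cost and a nonnegative fractional value, and the values in each class sum to $1$. We have to give the value $1$ to one element of each class and $0$ to the others, without increasing the total cost. Traub et al.\ showed that we can do so while changing the weighted sum of the values in every interval of elements by at most $2D$.

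This constant is optimal. Take $k$, $d$ and $x$ from the alternating instance, and let $n = 2k$. The $i$th class is $\{i, 2k+1-i\}$, its weight is $d_i$, and the values of its two elements are $x_i$ and $1 - x_i$, respectively. The element $2k+1-i$ has cost $1$ for every odd $i \leq k$, and all other elements have cost $0$. Let $z_i$ be the value that a solution gives to the element $i \leq k$. Since the cost does not increase, $z$ is rich. By Lemma~\ref{lem:range} the weighted sum changes by at least $2D-3$ on the interval from $\min\{a,b\} + 1$ to $\max\{a,b\}$.

Not every interval corresponds to an arc, so for flows we get a smaller bound. Our graph consists of two directed paths $(s, p_k, p_{k-1}, \dots, p_1)$ and $(s, q_k, q_{k-1}, \dots, q_1)$, and of sinks $t_0, t_1, \dots, t_k$. For $1 \leq i \leq k$ the sink $t_i$ has demand $d_i$, and its incoming arcs are $(p_i, t_i)$ and $(q_i, t_i)$. The sink $t_0$ has demand $D$, and its incoming arcs are $(p_1, t_0)$ and $(s, t_0)$. The graph is acyclic. It is also planar, since we can draw the two paths side by side, with $t_1, \dots, t_k$ between them and with $t_0$ on the outer side of the first path.

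There are exactly two paths from $s$ to every sink. For $i \geq 1$ the flow $f$ sends $d_i x_i$ units to $t_i$ through $p_i$, and the rest of the demand through $q_i$. It sends $D/2$ units along each path to $t_0$. The arcs $(q_i, t_i)$ with odd $i$ have cost $1$, and all other arcs have cost $0$.

\begin{theorem} \label{thm:planar}
    In this planar acyclic graph, every unsplittable flow whose cost is at most the cost of $f$ differs from $f$ by at least $\frac54 D - \frac32$ on some arc.
\end{theorem}
\begin{proof}
Let $f'$ be such a flow, and let $\beta$ be the maximum of $|f' - f|$ over all arcs. For $i \geq 1$ let $z_i = 1$ if $f'$ uses $(p_i, t_i)$, and let $z_i = 0$ otherwise. The cost of $f$ minus the cost of $f'$ is the left side of \eqref{eq:rich}, so $z$ is rich.

Let $F \in \{-D/2, D/2\}$ be the value of $f' - f$ on $(p_1, t_0)$. For $1 \leq j \leq k$, the value of $f' - f$ is $F + S_j$ on the arc that enters $p_j$, and $-S_j$ on the arc that enters $q_j$. Therefore $|F + S_j| \leq \beta$ and $|S_j| \leq \beta$. These inequalities hold also for $j = 0$, since $S_0 = 0$ and $|F| \leq \beta$. So all the prefix sums lie in the intersection of $[-\beta, \beta]$ and $[-\beta - F, \beta - F]$, which is an interval of length $2\beta - D/2$. By Lemma~\ref{lem:range} we have $2\beta - D/2 \geq 2D - 3$, and the theorem follows.
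\end{proof}

The proof uses both the upper and the lower bounds on the arcs, so Theorem~\ref{thm:planar} does not apply to the version in which only the increase of the flow is bounded.

\section{Equal demands} \label{sec:eq}

The two demands of the alternating instance are almost equal. In this section we show that if they are exactly equal, then the optimal constant drops to $\frac32$. We scale the demands so that $D = 1$.

We begin with the lower bound. Take the crossing instance with $k = 2$, and let $x = (\varepsilon, \frac12)$ for some $0 < \varepsilon < 1$. The edges $e_0$ and $e_3$ have cost $1$, and the other two edges have cost $0$. By \eqref{eq:load} we have $c(z) - c(x) = -2(z_1 - \varepsilon)$, so the cost constraint forces $z_1 = 1$. The loads of $e_1$ and $e_2$ then change by $(1 - \varepsilon) - (z_2 - \frac12)$ and $(1 - \varepsilon) + (z_2 - \frac12)$. One of these numbers is $\frac32 - \varepsilon$.

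For the upper bound we may assume, by Section~\ref{sec:cross}, that the instance is crossing. Given a routing $x$, we define $h_j = (\ell_x(e_j) + j)/2$ for every integer $j$. Every path of a commodity contains exactly one of $e_j$ and $e_{j+k}$, so $\ell_x(e_j) + \ell_x(e_{j+k}) = k$. Also, for $1 \leq j \leq k$ we have $\ell_x(e_j) - \ell_x(e_{j-1}) = 2x_j - 1$, so $h_j - h_{j-1} = x_j$. It follows that
\begin{equation} \label{eq:profile}
    h_j + h_{j+k} = j + k
    \qquad \text{and} \qquad
    0 \leq h_j - h_{j-1} \leq 1
    \qquad \forall j \in \Z .
\end{equation}
A sequence that satisfies \eqref{eq:profile} is a \emph{profile}, and the numbers $h_j - h_{j-1}$ are its \emph{steps}. By the equality in \eqref{eq:profile}, the steps at $j$ and at $j+k$ sum to $1$, and a profile is determined by its steps at $1, \dots, k$. So we have an affine bijection between routings and profiles. A routing is unsplittable if and only if all the steps of its profile are $0$ or $1$, and in this case we say that the profile is \emph{unsplittable}. A change of $\delta$ in $h_j$ is a change of $2\delta$ in the load of $e_j$.

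Let $\Lambda_0 = \Z$ and $\Lambda_1 = \Z + \frac12$. A profile whose entries all lie in $\Lambda_0$, or all lie in $\Lambda_1$, is unsplittable. The next lemma shows that we can round a profile to one of these sets if it has a single entry there.

\begin{lemma} \label{lem:thr}
    Let $\Lambda$ be $\Lambda_0$ or $\Lambda_1$, and let $g$ be a profile such that $g_m \in \Lambda$ for some $m$. Then $g$ is a convex combination of at most $k$ unsplittable profiles $g'$, each satisfying $g'_j \in \Lambda$ and $|g'_j - g_j| < 1$ for every $j$.
\end{lemma}
\begin{proof}
Choose $u$ uniformly at random from $[0,1)$. For $m \leq j \leq m+k$, let $g'_j$ be the largest element of $\Lambda$ that is at most $g_j + u$. Then $|g'_j - g_j| < 1$, and the expectation of $g'_j$ is $g_j$. The steps of $g'$ in this range are $0$ or $1$, since the steps of $g$ lie in $[0,1]$.

An integer minus an element of $\Lambda$ is again in $\Lambda$, so $g_{m+k} = m + k - g_m \in \Lambda$. Therefore $g'_m = g_m$ and $g'_{m+k} = g_{m+k}$, and we can extend $g'$ to all integers by the rule $g'_j + g'_{j+k} = j+k$. Since $g$ satisfies the same rule, all the properties above hold for every $j$. As $u$ grows from $0$ to $1$, each of the $k-1$ entries $g'_{m+1}, \dots, g'_{m+k-1}$ changes at most once, so we get at most $k$ different profiles.
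\end{proof}

A general profile may have no entry in $\Lambda_0$ or in $\Lambda_1$. We write it as a convex combination of two profiles, one for each set.

\begin{lemma} \label{lem:mix}
    Every profile $h$ is a convex combination of at most $2k$ unsplittable profiles $h'$, each satisfying $|h'_j - h_j| \leq \frac34$ for every $j$.
\end{lemma}
\begin{proof}
Let $\rho(t) \in [0, \frac12]$ be the distance from $t$ to the nearest integer, and let $\rho_j = \rho(h_j)$. By \eqref{eq:profile} we have $\rho_{j+k} = \rho_j$. Let $\mu$ be the point of the interval $[\min_j \rho_j, \max_j \rho_j]$ that is closest to $\frac14$. If $\mu = 0$ or $\mu = \frac12$, then every $\rho_j$ equals $\mu$, and $h$ is already unsplittable. So assume that $0 < \mu < \frac12$.

We define two continuous piecewise linear functions $\varphi_0$ and $\varphi_1$ on the real line, with $\varphi_0(0) = \varphi_1(0) = 0$. Where $\rho(t) < \mu$, the slope of $\varphi_0$ is $0$ and the slope of $\varphi_1$ is $1/(2\mu)$. Where $\rho(t) > \mu$, the slope of $\varphi_0$ is $1/(1-2\mu)$ and the slope of $\varphi_1$ is $0$. Comparing slopes we see that
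\[
    (1 - 2\mu)\,\varphi_0(t) + 2\mu\,\varphi_1(t) = t .
\]
Each function $\varphi_r$ is odd and nondecreasing, and satisfies $\varphi_r(t+1) = \varphi_r(t) + 1$. These three properties imply that the sequence $g^r_j = \varphi_r(h_j)$ satisfies \eqref{eq:profile}. So $h = (1-2\mu) g^0 + 2\mu g^1$ is a convex combination of two profiles.

We first consider $g^0$. If $\rho_j \leq \mu$ then $g^0_j$ is the integer nearest to $h_j$. By the choice of $\mu$ there is such an index $j$, so we can apply Lemma~\ref{lem:thr} to $g^0$ and $\Lambda_0$. Let $h'$ be one of the resulting profiles. If $\rho_j \leq \mu$, then $h'_j = g^0_j$, and $|h'_j - h_j| \leq \frac12$. If $\rho_j > \mu$, then $g^0_j$ lies between the same two consecutive integers as $h_j$, and $h'_j$ is one of them. So $|h'_j - h_j| \leq 1 - \rho_j < 1 - \mu$. In this case $\mu < \max_i \rho_i$, so by the choice of $\mu$ we have $\mu \geq \frac14$, and $|h'_j - h_j| < \frac34$.

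We now consider $g^1$. If $\rho_j \geq \mu$ then $g^1_j$ is the element of $\Lambda_1$ nearest to $h_j$. Again there is such an index $j$, so we can apply Lemma~\ref{lem:thr} to $g^1$ and $\Lambda_1$. Let $h'$ be one of the resulting profiles. If $\rho_j \geq \mu$, then $h'_j = g^1_j$, and $|h'_j - h_j| \leq \frac12$. If $\rho_j < \mu$, then $g^1_j$ lies between the same two consecutive elements of $\Lambda_1$ as $h_j$, and $h'_j$ is one of them. So $|h'_j - h_j| \leq \frac12 + \rho_j < \frac12 + \mu$. In this case $\mu > \min_i \rho_i$, so $\mu \leq \frac14$, and again $|h'_j - h_j| < \frac34$.
\end{proof}

The two proofs list the unsplittable profiles explicitly. Since the cost is affine, the cheapest of the corresponding routings satisfies the cost constraint, and it changes the load of every edge by at most $2 \cdot \frac34$. We conclude the following.

\begin{theorem} \label{thm:equal}
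    If all demands are equal to $D$, then we can find a $\frac32 D$-rounding of any routing in polynomial time. The constant $\frac32$ is the smallest possible.
\end{theorem}

\section{The algorithm} \label{sec:alg}

We now return to arbitrary integer demands, and show how to find a $2D$-rounding.

First, we apply Lemma~\ref{lem:uncross} and pass to a crossing instance with $k$ commodities and a routing $x$. Let $q$ be a common denominator of $x_1, \dots, x_k$, and let $R$ be the smallest positive integer such that $2^R > kDq$.

Next, we round every $x_i$ to a multiple of $2^{-R}$. The cost is an affine function of $x$. We round $x_i$ down if its coefficient in this function is nonnegative, and up otherwise. The resulting routing $x^{R}$ is not more expensive than $x$, and the load of every edge changes by at most $kD2^{-R} < 1/q$.

Then we eliminate the binary digits, starting from the least significant one. For $r = R, R-1, \dots, 1$, assume that we have a routing $x^{r}$ whose entries are multiples of $2^{-r}$. Let $I$ be the set of commodities $i$ such that $x^r_i$ is an odd multiple of $2^{-r}$. We apply Lemma~\ref{lem:signs} with $a_i = d_i$ for $i \in I$ and $a_i = 0$ for $i \notin I$. Let $\tau_i = \sigma_i$ for $i \in I$, and $\tau_i = 0$ otherwise. Both $x^r + 2^{-r}\tau$ and $x^r - 2^{-r}\tau$ lie in $[0,1]^k$, and their entries are multiples of $2^{-(r-1)}$. Their average is $x^r$, so the cheaper of them is not more expensive than $x^r$. We take it to be $x^{r-1}$. By \eqref{eq:load} and Lemma~\ref{lem:signs}, for $0 \leq j \leq k$ this step changes the loads of $e_j$ and $e_{j+k}$ in absolute value by
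\[
    2^{-r} \Bigl| \sum_{i \leq j} \sigma_i a_i - \sum_{i > j} \sigma_i a_i \Bigr| \leq 2^{1-r} D .
\]

The last routing $z = x^0$ is unsplittable, and it satisfies the cost constraint. For every edge $e$ we have
\[
    \ell_z(e) - \ell_x(e) < \frac1q + \sum_{r=1}^{R} 2^{1-r} D < 2D + \frac1q .
\]
Both $\ell_z(e) - \ell_x(e)$ and $2D$ are multiples of $1/q$, so in fact $\ell_z(e) - \ell_x(e) \leq 2D$. The algorithm applies Lemma~\ref{lem:signs} $R = O(1 + \log(kDq))$ times, and therefore it runs in polynomial time.

A $2D$-rounding exists also when the demands, the costs and the routing are arbitrary real numbers. We take a sequence of rational inputs on the same ring that converges to the given one. There are finitely many unsplittable routings, so one of them is returned for infinitely many of these inputs, and it satisfies \eqref{con:cost} and \eqref{con:load} in the limit.

Since $(2D-3)/D$ tends to $2$ as $D$ grows, Theorem~\ref{thm:low} shows that the constant of this algorithm cannot be improved.

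\begin{theorem} \label{thm:main}
    Every routing on a ring with nonnegative edge costs and demands at most $D$ can be turned into an unsplittable routing of no greater cost, such that the load of every edge grows by at most $2D$. For rational input this takes polynomial time. The statement is false for every constant smaller than $2$, even if all edges have cost $1$ and there are only two different demands.
\end{theorem}

\end{document}
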